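\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\rep}{\varrho}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Abelian Charges from the Jacobian\\ of a Flow of Jet Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsson's theorem says that trajectories of tensor-valued $p$-jets give
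Fock modules for $DRO(N)$, an abelian extension of
$diff(N)\oplus diff(1)$, and it determines their abelian charges.
A short and self-contained proof is given, for every jet order and all
weights, and for both statistics. Normal ordering a vector field adds to
it its divergence over the negative modes. The extension therefore
follows from Leibniz' rule, and one finite sum turns it into a supertrace
of two Jacobian matrices. All charges are read off from this supertrace,
including those of the gauge algebra.
\end{abstract}

\section{Introduction}

A vector field on $N$-dimensional spacetime moves the $p$-jets of tensor
fields, and hence also closed trajectories of such jets. A vector field on
the circle reparametrizes the trajectories. The two actions commute, but
their brackets acquire extra terms when the generators are normal ordered.
Larsson \cite[Theorem 1]{Lar98} proved that the outcome is a Fock
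representation of the algebra $DRO(N)$, and computed the coefficients of
the extra terms. This explained and generalized the modules found in
\cite{ERM94,Lar97}.

In the original proof each generator is split into an observer part and a
jet part, and the parts are commuted in pairs. This takes three identities
for products of half delta functions, three brackets of bilinear currents,
and two further long commutators for the observer. The jet part was recast
in terms of Kac-Moody and Virasoro currents in \cite{Lar01}. Brackets of
this kind are now usually found with vertex algebras, where the extension
is the double contraction in Wick's theorem \cite{Fre02,MSV99}; see
\cite{Bil02,BF11} for vector fields on a torus. There one needs the Wick
formula and the rule which converts poles into commutators, and then
expands an operator product for each pair of generators.

The present proof uses none of these tools. Observer and jet are treated
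as one point moving in a finite-dimensional superspace, and every generator
as a vector field in the Fourier modes of this point. Normal ordering adds
a partial divergence to the vector field, so the extension is found by
differentiating a product (Lemma \ref{Wlemma}). If frequencies are then
measured from $-\frac12$, the midpoint between creation and annihilation
modes, the cross terms cancel and the single formula (\ref{master}) remains.
It contains all three brackets of the generators.

The theorem is Larsson's, and several ingredients of the proof are also
known. The cocycle of Lemma \ref{Wlemma} is the double contraction written
in modes. It is also the $gl(\infty)$ cocycle of Kac and Peterson
\cite{KP81}, evaluated on Jacobians. The restriction of that cocycle to
first-order differential operators on the circle was studied in
\cite{ADKP88}, and Lemma \ref{Mlemma} is a matrix version of this
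computation. Billig and Neeb \cite{BN08} obtain cocycles for vector fields
by pull-back along the Jacobian, and Kapranov and Vasserot \cite{KV06}
identify the anomaly of chiral differential operators with the determinantal
anomaly of loop space. What is offered here is an elementary route from
these ideas to the full theorem. No result from the cited papers is assumed.

\section{The Algebra $DRO(N)$}

Let $\xi=\xi^\mu(x)\pd_\mu$ and $\eta$ be polynomial vector fields on
$\mathbb R^N$, and let $f(t)$ and $g(t)$ be Fourier polynomials, with
$[f,g]=f\dot g-\dot fg$. These are the test functions for which the
operators of \cite{Lar98} preserve the Fock space; smooth $\xi$ are treated
at the end of Sect.~\ref{sec:Fock}. Repeated Greek indices are summed.

The algebra $DRO(N)$ is spanned by generators $\LL_\xi$ and $L_f$, and by
the local polynomial functionals of a trajectory $q^\mu(t)$, called the
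observer. The functionals commute with each other, and
\begin{equation}\label{DRO}
\begin{aligned}
{}[\LL_\xi,\LL_\eta]&=\LL_{[\xi,\eta]}+\frac1{2\pi i}\int dt\ \dot q^\rho
 \big(c_1\,\pd_\rho\pd_\nu\xi^\mu\,\pd_\mu\eta^\nu
 +c_2\,\pd_\rho\pd_\mu\xi^\mu\,\pd_\nu\eta^\nu\big),\\
[L_f,\LL_\xi]&=\frac1{4\pi i}\int dt\ (c_3\ddot f-ia_3\dot f)\,
 \pd_\mu\xi^\mu,\\
[L_f,L_g]&=L_{[f,g]}+\frac{c_4}{24\pi i}\int dt\ (\ddot f\dot g-\dot fg),\\
[\LL_\xi,q^\mu(t)]&=\xi^\mu(q(t)),\qquad
[L_f,q^\mu(t)]=-f(t)\dot q^\mu(t).
\end{aligned}
\end{equation}
Functions of $x$ under an integral sign are evaluated at $q(t)$. The last
line extends to all local functionals as an action by derivations. The
numbers $c_1,\dots,c_4$ are the \emph{abelian charges}, and $a_3$
multiplies a coboundary.

\section{Preliminaries}

Let $\rep$ be a representation of $gl(N)$ on a finite-dimensional space
$V$. Its matrices $T^\mu_\nu$ obey
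$[T^\mu_\nu,T^\sigma_\tau]=\delta^\sigma_\nu T^\mu_\tau
-\delta^\mu_\tau T^\sigma_\nu$, and its invariants $k_0,k_1,k_2$ are given by
\begin{equation}\label{kdef}
\tr T^\mu_\nu=k_0\delta^\mu_\nu,\qquad
\tr T^\mu_\nu T^\sigma_\tau=k_1\delta^\mu_\tau\delta^\sigma_\nu
 +k_2\delta^\mu_\nu\delta^\sigma_\tau .
\end{equation}
We regard a $p$-jet at $x$ as a $V$-valued polynomial
$\phi=\sum_{|\mm|\le p}\phi_{,\mm}\,y^\mm/\mm!$ in the displacement $y$,
modulo terms of degree greater than $p$. On such polynomials define
\begin{equation}\label{T}
T(\xi)=\big(\xi^\mu(x+y)-\xi^\mu(x)\big)\frac{\pd}{\pd y^\mu}
 +\pd_\nu\xi^\mu(x+y)\,T^\nu_\mu .
\end{equation}
This operator never lowers the degree in $y$, so it is well defined. Its
matrix, $(T(\xi)\phi)_{,\nn}=\sum_\mm T^\mm_\nn(\xi)\phi_{,\mm}$, is the one
used in \cite{Lar98}, as is seen by applying $\pd_y^\nn$ at $y=0$.

In the variables $x$ and $z=x+y$, the operator
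$\xi^\mu(x)\,\pd/\pd x^\mu+T(\xi)$ becomes
\[
\xi^\mu(x)\frac{\pd}{\pd x^\mu}
+\Big(\xi^\mu(z)\frac{\pd}{\pd z^\mu}+\pd_\nu\xi^\mu(z)\,T^\nu_\mu\Big).
\]
This is the Lie derivative of a function of $x$ and a tensor field in $z$,
so it respects brackets. In other words,
\begin{equation}\label{Trep}
T([\xi,\eta])=\xi^\mu\pd_\mu T(\eta)-\eta^\mu\pd_\mu T(\xi)
 +[T(\xi),T(\eta)].
\end{equation}

Let $\Tr$ be the trace on the space of $p$-jets. With the convention that
a binomial coefficient with negative lower entry is zero, put
\begin{equation}\label{K}
\begin{aligned}
D&=\tbinom{N+p}{p}\dim\rep,\\
K_0&=\tbinom{N+p}{p}k_0+\tbinom{N+p}{p-1}\dim\rep,\\
K_1&=\tbinom{N+p}{p}k_1+\tbinom{N+p+1}{p-1}\dim\rep,\\
K_2&=\tbinom{N+p}{p}k_2+2\tbinom{N+p}{p-1}k_0+\tbinom{N+p}{p-2}\dim\rep .
\end{aligned}
\end{equation}

\begin{lemma}\label{Tlemma}
We have $\Tr1=D$, $\Tr T(\xi)=K_0\,\pd_\mu\xi^\mu$, and
\[
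\Tr T(\xi)T(\eta)=K_1\,\pd_\nu\xi^\mu\,\pd_\mu\eta^\nu
 +K_2\,\pd_\mu\xi^\mu\,\pd_\nu\eta^\nu .
\]
\end{lemma}

\begin{proof}
The matrices are triangular with respect to degree. As observed in
\cite{Lar98}, we may therefore replace $T(\xi)$ by its degree-preserving
part $\pd_\mu\xi^\nu(x)(e^\mu_\nu+T^\mu_\nu)$, where
$e^\mu_\nu=y^\mu\pd/\pd y^\nu$. On scalar polynomials of degree at most $p$,
the operator $y^\rr\pd_y^\nn$ is traceless unless $\nn=\rr$, and then its
trace is
\[
\rr!\sum_{|\mm|\le p}\binom\mm\rr=\rr!\,P_{|\rr|},\qquad
P_j=\binom{N+p}{p-j}.
\]
Indeed, the sum is the coefficient of $\zeta^p$ in
$(1-\zeta)^{-1}\prod_\mu\zeta^{r_\mu}(1-\zeta)^{-r_\mu-1}$. Since
$e^\mu_\nu e^\sigma_\tau=\delta^\sigma_\nu e^\mu_\tau
+y^\mu y^\sigma\pd^2/\pd y^\nu\pd y^\tau$, the traces of $1$, $e^\mu_\nu$ and
$e^\mu_\nu e^\sigma_\tau$ are
\[
P_0,\qquad P_1\delta^\mu_\nu,\qquad
(P_1+P_2)\delta^\mu_\tau\delta^\sigma_\nu
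 +P_2\delta^\mu_\nu\delta^\sigma_\tau .
\]
Now multiply out, using (\ref{kdef}) and $P_1+P_2=\binom{N+p+1}{p-1}$.
\end{proof}

\section{Jet Space Trajectories}\label{sec:traj}

A trajectory has the components $q^\mu(t)$ and $\phi_{\alpha,\mm}(t)$, where
$\alpha$ labels a basis of $V$ and $|\mm|\le p$. We denote them collectively
by $u^A(t)$. The observer is even, whereas $\phi$ is either even (bosons,
upper signs below) or odd (fermions, lower signs). Put $\eps_A=1$ for even
and $\eps_A=-1$ for odd components.

Fourier coefficients are defined by $F(t)=\sum_nF_ne^{-int}$, so that
$\int dt\,F=2\pi F_0$. The modes $u^A_n$ are independent graded commuting
variables. For $a=(A,n)$ we write $u^a=u^A_n$, $n_a=n$ and $\eps_a=\eps_A$,
and we let $\pd_a$ be the left derivative with respect to $u^a$. The
\emph{frequency} of $u^a$ is $n_a$, and that of $\pd_a$ is $-n_a$.

A \emph{term} is an expression $hM$ or $hM\pd_a$, where $h$ is a polynomial
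in the zero modes and $M$ a monomial in the other modes. Its \emph{shape}
is $M$ or $M\pd_a$, respectively. A formal sum of terms is
\emph{admissible} if their frequencies are bounded and each shape occurs
finitely many times. An admissible sum of terms $hM$ is a \emph{functional};
an example is any Fourier coefficient of a polynomial in $e^{\pm it}$,
$u(t)$ and its derivatives. An admissible sum of even terms $hM\pd_a$ is a
\emph{vector field} $X=\sum_aX^a\pd_a$.

If $X$ is applied term by term to a functional $F$, the sum $X(F)$ is
admissible. To see this, suppose that $hM\pd_b(h'M')$ is non-zero and has a
given shape $M''$. Then $M$ divides $M''$, the frequency bound on $M\pd_b$
leaves finitely many $b$, and $M'$ divides $M''u^b$. Thus vector fields act
as derivations, and the bracket $[X,Y]=\sum_a(X(Y^a)-Y(X^a))\pd_a$ is
admissible as well.

Fix complex numbers $\la$ and $w$, and set
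$\ell_f=f\,d/dt+\la\dot f-iwf$. Define vector fields $X_\xi$ and $X_f$ by
\begin{equation}\label{class}
\begin{aligned}
X_\xi q^\mu&=\xi^\mu(q),&\qquad X_\xi\phi&=-T(\xi)\phi,\\
X_fq^\mu&=-f\dot q^\mu,& X_f\phi&=-\ell_f\phi,
\end{aligned}
\end{equation}
where $T(\xi)$ is taken at $x=q(t)$. Then
\begin{equation}\label{classbr}
[X_\xi,X_\eta]=X_{[\xi,\eta]},\qquad [X_f,X_\xi]=0,\qquad
[X_f,X_g]=X_{[f,g]} .
\end{equation}
On $q$ these relations are the chain rule. On $\phi$ the first is
(\ref{Trep}), the second holds because both orders give
$\ell_f(T(\xi)\phi)$, and the third is $[\ell_f,\ell_g]=\ell_{[f,g]}$.

\section{Realization in Fock Space}\label{sec:Fock}

The momentum conjugate to $u^A(t)$ is
\[
\pi_A(t)=\frac1{2\pi}\sum_ne^{int}\frac{\pd}{\pd u^A_n},\qquad
[\pi_A(s),u^B(t)]=\delta^B_A\,\delta(s-t),
\]
where the bracket is graded. It is called $p_\mu(t)$ for the observer and
$\pi^{\alpha,\mm}(t)$ for the jet. The Fock space $J^p\FF$ is generated by
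the operators $u^a$ and $\pd_a$ from a vacuum, subject to
\[
u^a\vac=0\quad(n_a<0),\qquad\pd_a\vac=0\quad(n_a\ge0).
\]
It is graded by frequency, and no state has negative frequency. Let
$\pi_A^>$ and $\pi_A^\le$ be the parts of $\pi_A$ with positive and
non-positive frequency. If $F(t)$ contains no momenta and has the parity of
$u^A$, normal ordering is defined by
\begin{equation}\label{no}
\no{\pi_AF}=\pi_A^>F+\eps_AF\pi_A^\le .
\end{equation}

\begin{theorem}[Larsson]\label{Lthm}
The operators
\begin{align*}
\LL_\xi&=\int dt\ \Big\{\no{p_\mu\xi^\mu(q)}
 \mp\sum_{|\mm|\le|\nn|\le p}\no{\pi^{,\nn}T^\mm_\nn(\xi)\phi_{,\mm}}\Big\},\\
L_f&=\int dt\ f\,\Big\{\gamma-\no{p_\mu\dot q^\mu}
 \pm\sum_{|\mm|\le p}\Big(-\no{\pi^{,\mm}\dot\phi_{,\mm}}
 +\big(\la\tfrac d{dt}+iw\big)\no{\pi^{,\mm}\phi_{,\mm}}\Big)\Big\},
\end{align*}
where $V$ indices are contracted and
$\gamma=\pm D(\la-\la^2-w+w^2)/4\pi i$, are well defined on $J^p\FF$.
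Together with the functionals of $q$ they realize $DRO(N)$, with
\begin{equation}\label{cs}
\begin{aligned}
c_1&=1\pm K_1,&\qquad c_3&=1\pm(2\la-1)K_0,\\
c_2&=\pm K_2,& a_3&=1\pm(2w-1)K_0,\\
c_4&=2N\pm2(1-6\la+6\la^2)D,
\end{aligned}
\end{equation}
where $D$, $K_0$, $K_1$ and $K_2$ are the numbers (\ref{K}).
\end{theorem}

Let $\theta_a=1$ if $n_a<0$ and $\theta_a=0$ otherwise. For any vector
field $X$, put
\begin{equation}\label{noX}
\no X=\sum_A\eps_A\int dt\ \no{\pi_A(t)\,Xu^A(t)}
 =\sum_{n_a\ge0}X^a\pd_a+\sum_{n_a<0}\eps_a\,\pd_a\circ X^a .
\end{equation}
After an integration by parts in the $\la$ term, the operators of the
theorem read
\begin{equation}\label{LX}
\LL_\xi=\no{X_\xi},\qquad L_f=\no{X_f}+\gamma\int dt\ f .
\end{equation}

A normal ordered admissible sum acts on each state as a finite sum, by the
usual counting argument (cf.\ \cite[Sect.~3.1]{MSV99}). In each term, the
factors of negative frequency can be moved to the right at the cost of a
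sign. They kill a state of frequency $E$ unless their total frequency is at
least $-E$. In that case the total frequency of the other factors is also
bounded, which leaves finitely many shapes. Hence functionals and the
operators (\ref{noX}) are well defined on $J^p\FF$.

\begin{lemma}\label{Wlemma}
If $X$ and $Y$ are vector fields and $F$ is a functional, then
$[\no X,F]=X(F)$ and $[\no X,\no Y]=\no{[X,Y]}+\omega(X,Y)$, where
\begin{equation}\label{omega}
\omega(X,Y)=\sum_{a,b}\eps_a(\theta_b-\theta_a)\,(\pd_aX^b)(\pd_bY^a).
\end{equation}
\end{lemma}

\begin{proof}
First let $X$, $Y$ and $F$ have finitely many terms. Then
\[
\no X=X+\dv_<X,\qquad\dv_<X=\sum_a\theta_a\eps_a\,(\pd_aX^a),
\]
and the first claim is clear. Leibniz' rule gives
$\pd_a(X(Y^a))=X(\pd_aY^a)+\sum_b(\pd_aX^b)(\pd_bY^a)$, and therefore
\begin{align*}
[\no X,\no Y]-\no{[X,Y]}&=X(\dv_<Y)-Y(\dv_<X)-\dv_<[X,Y]\\
&=\sum_{a,b}\theta_a\eps_a
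 \big((\pd_aY^b)(\pd_bX^a)-(\pd_aX^b)(\pd_bY^a)\big).
\end{align*}
In the first product, exchange the names $a$ and $b$ and then the two
factors. The latter step costs the sign $\eps_a\eps_b$, and we obtain
(\ref{omega}).

In general, apply these identities to a state and sum over all pairs of
terms. The left-hand sides are finite sums. So are the right-hand sides,
provided that they are admissible. For $X(F)$ and $[X,Y]$ this was shown in
Sect.~\ref{sec:traj}. For $\omega$, suppose that the pair $hM\pd_b$,
$h'M'\pd_a$ contributes a given shape $M''$. The shape of $\pd_a(hM)$ divides
$M''$, so the frequency bound on $X$ bounds $n_b-n_a$. Exactly one of $n_a$
and $n_b$ is negative, so both are bounded. Finally, $M$ divides $M''u^a$ and
$M'$ divides $M''u^b$. Only finitely many pairs remain.
\end{proof}

Call a vector field \emph{local} if
\begin{equation}\label{local}
Xu^B(t)=v^B(t,u(t))-f(t)\dot u^B(t),
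\end{equation}
where $v^B$ is polynomial in $u$ and $e^{\pm it}$. To such a field we attach
the shifted Jacobian matrix
\begin{equation}\label{Gamma}
(\Gamma_X)^B_A(t)=\frac{\pd v^B}{\pd u^A}(t,u(t))
 +\frac12\big(\dot f(t)-if(t)\big)\delta^B_A .
\end{equation}
We write $\str\Gamma\Gamma'=\sum_{A,B}\eps_A\Gamma^B_A\Gamma'^A_B$ and
$\str1=\sum_A\eps_A=N\pm D$.

\begin{lemma}\label{Mlemma}
Let $X$ and $Y$ be local, with functions $f$ and $g$ in (\ref{local}). Then
\begin{equation}\label{master}
\omega(X,Y)=\frac1{2\pi i}\int dt\ \Big\{\str\dot\Gamma_X\Gamma_Y
 -\frac{\str1}{12}(\ddot f\dot g-\dot fg)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=(A,m)$, $b=(B,n)$, $k=n-m$ and $s=(m+n+1)/2$. By (\ref{local}),
$\pd_aX^b=(\pd v^B/\pd u^A)_k+imf_k\delta^B_A$. Since $m=s-(k+1)/2$, and $s$
is symmetric in $m$ and $n$,
\[
\pd_aX^b=(\Gamma_{X,k}+isf_k)^B_A,\qquad
\pd_bY^a=(\Gamma_{Y,-k}+isg_{-k})^A_B .
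\]
Fix $k$. The factor $\theta_b-\theta_a$ equals $-\sgn k$ for the $|k|$
values of $s$ which run from $-(|k|-1)/2$ to $(|k|-1)/2$ in unit steps, and
it is zero otherwise. The mean of $s$ over these values is $0$, and the mean
of $s^2$ is $(k^2-1)/12$. Hence
\[
\omega(X,Y)=-\sum_kk\,\Big\{\str\Gamma_{X,k}\Gamma_{Y,-k}
 -\frac{\str1}{12}(k^2-1)f_kg_{-k}\Big\}.
\]
This is (\ref{master}), because
$-\sum_kkF_kG_{-k}=\frac1{2\pi i}\int dt\ \dot FG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lthm}]
By (\ref{LX}), (\ref{classbr}) and Lemma \ref{Wlemma}, the brackets with
functionals of $q$ are correct, and it only remains to evaluate $\omega$ on
the fields (\ref{class}). They are local. Their Jacobians are block
triangular, because the variation of $q$ does not involve $\phi$, so only the
diagonal blocks enter the supertrace. With $\la'=2\la-1$ and $w'=2w-1$, these
blocks are
\[
\begin{array}{c|cc}
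 &q&\phi\\ \hline
\Gamma_\xi&\pd_\nu\xi^\mu&-T(\xi)\rule{0pt}{3ex}\\[1ex]
\Gamma_f&\frac12(\dot f-if)&\quad-\frac12(\la'\dot f-iw'f).
\end{array}
\]
We have $dT(\xi)/dt=\dot q^\rho T(\pd_\rho\xi)$, so Lemma \ref{Tlemma} gives
\begin{align*}
\str\dot\Gamma_\xi\Gamma_\eta&=\dot q^\rho\big(
 (1\pm K_1)\,\pd_\rho\pd_\nu\xi^\mu\,\pd_\mu\eta^\nu
 \pm K_2\,\pd_\rho\pd_\mu\xi^\mu\,\pd_\nu\eta^\nu\big),\\
\str\dot\Gamma_f\Gamma_\xi&=\tfrac12\big((1\pm\la'K_0)\ddot f
 -i(1\pm w'K_0)\dot f\,\big)\pd_\mu\xi^\mu,\\
\str\dot\Gamma_f\Gamma_g&=\tfrac14\big((N\pm\la'^2D)\ddot f\dot g
 -(N\pm w'^2D)\dot fg-i(N\pm\la'w'D)\tfrac d{dt}(\dot fg)\big).
\end{align*}
Insert this into (\ref{master}). The first two lines yield the first two
brackets in (\ref{DRO}), with the stated $c_1$, $c_2$, $c_3$ and $a_3$. The
third yields
\[
\omega(X_f,X_g)=\frac{2N\pm(3\la'^2-1)D}{24\pi i}
 \int dt\ (\ddot f\dot g-\dot fg)
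 \pm\frac{(\la'^2-w'^2)D}{8\pi i}\int dt\ \dot fg .
\]
The first numerator is $c_4$. The last term equals
$-2\gamma\int dt\,\dot fg=\gamma\int dt\,[f,g]$, which by (\ref{LX})
completes $\no{X_{[f,g]}}$ to $L_{[f,g]}$.
\end{proof}

The same proof covers smooth vector fields $\xi$, once the Fock space is
enlarged so that they can act. As in \cite[Sect.~3]{MSV99}, let the states
and the coefficients $h$ depend smoothly on the zero modes $q^\mu_0$, and
define a function of $q(t)$ by its Taylor series around $q_0$. The finiteness
arguments above only count shapes, so they are unaffected.

\section{Gauge Algebra}

Larsson's extension to gauge transformations \cite[Theorem 3]{Lar98} requires
no new commutator. Let $U$ be a finite-dimensional module for a Lie algebra
$\mathfrak g$, and replace $V$ by $V\otimes U$. This multiplies $D$ and the
$K_j$ in Theorem \ref{Lthm} by $\dim U$. For a $\mathfrak g$-valued
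polynomial $Z(x)$, let $J(Z)$ multiply jets by $Z(x+y)$, and put
\[
X_Zq^\mu=0,\qquad X_Z\phi=-J(Z)\phi,\qquad\JJ_Z=\no{X_Z}.
\]
In the variables $x$ and $z$, $J(Z)$ is multiplication by $Z(z)$. The proofs
of (\ref{Trep}) and (\ref{classbr}) therefore apply to $T(\xi)+J(Z)$, with
the bracket of the semi-direct product. The diagonal blocks of $\Gamma_Z$ are
$0$ and $-J(Z)$, and the degree-preserving part of $J(Z)$ is $Z(x)$. Hence
(\ref{master}) gives
\begin{equation}
\begin{aligned}
{}[\JJ_Z,\JJ_W]&=\JJ_{[Z,W]}\pm\frac D{2\pi i}\int dt\
 \dot q^\rho\tr_U\big((\pd_\rho Z)W\big),\\
[\LL_\xi,\JJ_Z]&=\JJ_{\xi^\mu\pd_\mu Z}\pm\frac{K_0}{2\pi i}\int dt\
 \dot q^\rho\,\pd_\rho\pd_\mu\xi^\mu\,\tr_UZ,\\
[L_f,\JJ_Z]&=\pm\frac D{4\pi i}\int dt\ (\la'\ddot f-iw'\dot f)\tr_UZ,
\end{aligned}
\end{equation}
where $D$ and $K_0$ are the numbers (\ref{K}) for $\rep$ alone.

\section{Discussion}

The two halves of the argument are independent. Lemmas \ref{Wlemma} and
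\ref{Mlemma} hold for trajectories in any finite-dimensional linear
superspace. Jets enter only through the operator (\ref{T}) and its traces.

Formula (\ref{master}) also accounts for the form of the charges (\ref{cs}).
The summands $1$ and $2N$ come from the observer block of the Jacobian, and
the sign $\pm$ is the sign in the supertrace. The weights appear only as
$2\la-1$ and $2w-1$ because of the shift in (\ref{Gamma}), which centres the
sum over frequencies. The factor $1/12$ of the Virasoro cocycle comes from
the variance of $|k|$ consecutive integers.

\end{document}
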